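\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Ent{{\mathbf{H}}}
\newcommand\I{{\mathbf{I}}}
\newcommand\eps{\varepsilon}
\newcommand\CR{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newtheorem{claim}[subsection]{Claim}

\begin{document}

\title{Counting projective planes and clique decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the edges of a graph on $v$ vertices can be split into $b$ cliques
of equal size in at most $\exp(O(b\log^2 v))$ ways, however large the cliques
are. Up to a factor $\log\log v$ in the exponent, no better bound holds for all
clique sizes.

It follows that there are at most $\exp(O(q^2\log^2 q))$ projective planes of
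order $q$, and at most that many systems of mutually orthogonal Latin squares
of order $q$. The best earlier bound, due to Boyadzhiyska, Das and Szab\'o, has
$q^2\log^3 q$ in the exponent. By the same method there are at most
$\exp(O(k^2\log^4 v))$ symmetric designs with $v$ points and block size $k$,
which saves a factor of about $v/k$ in the exponent of the trivial bound.
\end{abstract}

\maketitle

\section{Introduction}

A {\it $K_k$-decomposition} of a graph $G$ is a family of complete subgraphs on
$k\ge 2$ vertices, called {\it blocks}, such that each edge of $G$ lies in
exactly one block. We write $v$ for the number of vertices of $G$,
$b=e(G)/\binom k2$ for the number of blocks, and $N_k(G)$ for the number of
$K_k$-decompositions.

\begin{example}\label{example:basic}
Several classical structures are decompositions of this kind.
\begin{itemize}
\item If $G$ is complete, we get the Steiner systems $S(2,k,v)$.
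\vskip .05in
\item If moreover $k=q+1$ and $v=q^2+q+1$ with $q\ge 2$, we get the projective
planes of order $q$. Here $b=v$.
\vskip .05in
\item If $G$ is complete $(t+2)$-partite with parts of size $q$, and $k=t+2$,
we get the $t$-tuples of mutually orthogonal Latin squares of order $q$. Here
$b=q^2$.
\end{itemize}
\end{example}

Our goal is to bound $N_k(G)$ from above. All logarithms are natural, and the
constants in $O(\cdot)$ are absolute.

Listing the blocks one by one gives
\begin{equation}\label{eqn:trivial}
\log N_k(G)\le bk\log v .
\end{equation}
When $k\ge 3$ is fixed and $G$ is complete, this has the right order. Indeed,
Keevash \cite{K} proved an asymptotic formula which implies
$\log N_k(K_v)=(k-2+o(1))\,b\log v$ under the necessary divisibility
conditions. For triple systems, earlier bounds are due to Wilson \cite{W} and to
Linial and Luria \cite{LL}. The case of a fixed number of orthogonal Latin
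squares was treated by Donovan and Grannell \cite{DG}, Luria \cite{L} and
Keevash \cite{K2}.

Projective planes lie at the opposite extreme, where $k$ is about $\sqrt v$.
The strongest result for large blocks that we know of is due to Boyadzhiyska,
Das and Szab\'o \cite{BDS}. Let $L_t(q)$ be the number of $t$-tuples of mutually
orthogonal Latin squares of order $q$.

\begin{theorem}[Boyadzhiyska, Das and Szab\'o]\label{thm:BDS}
If $q\to\infty$ and $t/\log q\to\infty$, then
$$\log L_t(q)\le \Big(\frac12+o(1)\Big)(\log t-\log\log q)\,q^2\log^2 q .$$
\end{theorem}

With $t=q-1$, this bounds the number of projective planes of order $q$ by
$\exp((\frac12+o(1))q^2\log^3q)$.

In Theorem \ref{thm:BDS} the cost of one block keeps growing with $t$. We show
that in fact it never exceeds $O(\log^2 v)$, and that this requires no
assumption on the graph.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ for which the following statements hold.
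\begin{itemize}
\item (upper bound) For every graph $G$ on $v\ge 3$ vertices and every $k\ge 2$,
\begin{equation}\label{eqn:upper}
N_k(G)\le \exp(Cb\log^2 v).
\end{equation}
\item (sharpness) For every $v\ge C$ there are an integer $k$ and a graph $G$ on
$v$ vertices, with at least one edge, such that
\begin{equation}\label{eqn:lower}
N_k(G)\ge \exp\Big(\frac{b\log^2 v}{10\log\log v}\Big).
\end{equation}
\end{itemize}
\end{theorem}

We now describe what this gives for the structures in Example
\ref{example:basic}, and then state a companion result for designs in which two
points may lie in many blocks.

\subsection{Planes, Latin squares and Steiner systems}
There are never more than $q-1$ mutually orthogonal Latin squares of order
$q\ge 2$. So in the last case of Example \ref{example:basic} we may assume that
$v\le q^2+q$, and \eqref{eqn:upper} has the following consequence.

\begin{theorem}[Finite geometries]\label{thm:planes}
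For $q\ge 2$, the number of projective planes of order $q$ on a given point set
is at most
$$\exp\big(O(q^2\log^2q)\big).$$
The same bound holds for $L_t(q)$, uniformly in $t$. The number of Steiner
systems $S(2,k,v)$ on a given point set is at most
$\exp(O(v^2k^{-2}\log^2v))$.
\end{theorem}

This does not determine the number of planes. When $q$ is a prime power, the
relabellings of the Desarguesian plane already give $\exp((2-o(1))q^2\log q)$
planes, so a factor $\log q$ in the exponent remains open. The number of
isomorphism classes may well be far smaller than our bound. Also, the example
behind \eqref{eqn:lower} has $k$ of order $\log v/\log\log v$, and we do not
know whether \eqref{eqn:upper} is nearly sharp for much larger $k$.

\subsection{Symmetric designs}
Let $1\le\lambda<k$. A {\it symmetric $(v,k,\lambda)$-design} consists of $v$
subsets of size $k$ of a $v$-element set, again called blocks, any two of which
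share exactly $\lambda$ points. Projective planes are the case $\lambda=1$. By
passing to complements, it is enough to consider $k\le v/2$.

Jungnickel \cite{J} showed that some parameters admit exponentially many
non-isomorphic designs. The trivial upper bound is
$\binom vk^v\le\exp(vk\log(ev/k))$.

\begin{theorem}[Symmetric designs]\label{thm:symmetric}
If $k\le v/2$, then the number of symmetric $(v,k,\lambda)$-designs on a given
point set is at most
$$\exp\big(O(k^2\log^4v)\big)=\exp\big(O(\lambda v\log^4 v)\big).$$
\end{theorem}

For $k\le v^{1-\delta}$ with $\delta>0$ fixed, this saves a power of $v$ in the
exponent. We are not aware of an earlier saving of this kind when $\lambda$ is a
power of $v$. The theorem gives nothing when $k$ is comparable with $v$. That
range includes Hadamard matrices, for which we refer to Ferber, Jain and Zhao
\cite{FJZ}.

Both upper bounds are proved by exposing a uniformly random structure one piece
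at a time, in a random order. This use of entropy goes back to Radhakrishnan
\cite{R}, and it also underlies \cite{LL,L,BDS}. In those arguments the next
piece is constrained by the pieces already exposed. Here we compare it with a
{\it complete} second structure, sampled independently given the exposed pieces.
If the two often conflict, then the entropy of the remaining pieces is falling
quickly. If they rarely conflict, then the second structure allows a short
description of the next piece.

The principle that conditioning on a few random coordinates reduces pairwise
dependence is known as pinning or correlation rounding; see Montanari \cite{M}
and Raghavendra and Tan \cite{RT}. The sampling step in the proof of Theorem
\ref{thm:symmetric} is a version of Maurey's empirical method \cite{P}.

Section \ref{section:lemmas} collects our tools. The main one, Lemma
\ref{lemma:copy}, is proved in Section \ref{section:copy}. We establish
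\eqref{eqn:upper} in Section \ref{section:upper}, \eqref{eqn:lower} in Section
\ref{section:lower}, and Theorem \ref{thm:symmetric} in Section
\ref{section:symmetric}.

\section{The lemmas}\label{section:lemmas}

We write $\Ent$ for Shannon entropy and $\I$ for mutual information, and use
their basic properties freely (see \cite{CT}).

\begin{lemma}\label{lemma:binary}
Let $h(p)$ be the entropy of the indicator of an event of probability $p$. For
every $0<\delta\le 1$,
$$h(p)\le p\log(1/\delta)+\delta \qquad\text{and}\qquad h(p)\le 3p^{2/3}.$$
\end{lemma}

\begin{proof}
We have $h(p)\le p\log(e/p)$. The right side is concave, and the first bound is
its tangent line at $p=\delta$. The second bound follows from
$\log(e/p)=1+3\log p^{-1/3}\le 3p^{-1/3}$.
\end{proof}

The next two inequalities are standard; see \cite[Chapter 2]{BLM}.

\begin{lemma}[Chernoff and Bernstein]\label{lemma:concentration}
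\hfill
\begin{enumerate}
\item A binomial random variable with mean $\mu$ is at most $\mu/2$ with
probability at most $e^{-\mu/8}$.
\item Let $Y_i$ be finitely many independent random variables of mean zero, with
$|Y_i|\le K$ and $\sum_i\E Y_i^2\le\sigma^2$. Then for $s>0$
$$\P\Big(\Big|\sum_iY_i\Big|\ge s\Big)\le
2\exp\Big(-\frac{s^2}{2\sigma^2+2Ks/3}\Big).$$
\end{enumerate}
\end{lemma}

Our main tool needs some notation. Let $V$ be a set of $v\ge2$ indices, and let
$X=(X_u)_{u\in V}$ be a random vector with finitely many values. Suppose that
for each ordered pair $u\ne w$ we are given a relation $\CR_{uw}$ such that
$(X_u,X_w)\in\CR_{uw}$ with probability one. If $x$ is a value of $X$ and $y$ is
a value of $X_u$, the {\it number of conflicts} between them is
$$\beta_u(y,x)=\big|\{w\ne u:\ (y,x_w)\notin\CR_{uw}\}\big|.$$

\begin{lemma}[Comparison with a second copy]\label{lemma:copy}
Let $a_u,c_u\ge 0$ for $u\in V$. Assume that for every $u$, every value $x$ of
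$X$, and every random variable $Y$ whose values are values of $X_u$,
\begin{equation}\label{eqn:hypothesis}
\Ent(Y)\le a_u^{1/3}\big(\E\beta_u(Y,x)\big)^{2/3}+c_u .
\end{equation}
Then
$$\Ent(X)\le 2\sum_u c_u+6\Big(\sum_u a_u\Big)^{1/2}
\Big(\sum_u\Ent(X_u)\Big)^{1/2}.$$
\end{lemma}

\section{Comparison with a second copy: proof of Lemma \ref{lemma:copy}}
\label{section:copy}

For $T\subset V$ put $X_T=(X_w)_{w\in T}$. For $0\le j\le v-1$, let $H_j$ be the
average of $\Ent(X_u\,|\,X_T)$ over all pairs $(T,u)$ with $|T|=j$ and
$u\notin T$. Put $H_v=H_{v-1}$ and $\Delta_j=H_j-H_{j+1}$. Averaging the chain
rule over all orderings of $V$ gives
\begin{equation}\label{eqn:chain}
\Ent(X)=\sum_{j=0}^{v-1}H_j .
\end{equation}
For $j\le v-2$, the number $\Delta_j$ is the average of
$$\I(X_u;X_w\,|\,X_T)=\Ent(X_u\,|\,X_T)-\Ent(X_u\,|\,X_T,X_w)$$
over all $T$ of size $j$ and all distinct $u,w\notin T$. In particular
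$\Delta_j\ge0$. Let $a$ and $c$ be the averages of the $a_u$ and of the $c_u$.

\begin{claim}\label{claim:step}
For $0\le j\le v-1$ we have $H_j\le a^{1/3}(v\Delta_j)^{2/3}+c$.
\end{claim}

We first deduce the lemma from this. If $H_j>2c$, the claim gives
$H_j\le 2a^{1/3}(v\Delta_j)^{2/3}$, and therefore
$$H_j\le 2^{3/2}v\sqrt a\,\frac{\Delta_j}{\sqrt{H_j}}
\le 2^{5/2}v\sqrt a\,\big(\sqrt{H_j}-\sqrt{H_{j+1}}\big).$$
The right side is non-negative for every $j$, and it telescopes. So
\eqref{eqn:chain} yields
$$\Ent(X)\le 2vc+6\sqrt{va}\,\sqrt{vH_0}.$$
Since $vH_0=\sum_u\Ent(X_u)$, this is the required bound.

\begin{proof}[Proof of Claim \ref{claim:step}]
Fix $T$ of size $j$ and $u\notin T$. Let $X'$ be such that, given $X_T$, the
vectors $X$ and $X'$ are independent and have the same law. Then $X'_T=X_T$, and
$$\Ent(X_u\,|\,X_T)=\Ent(X'_u\,|\,X_T)=\Ent(X'_u\,|\,X).$$
Apply \eqref{eqn:hypothesis} to the law of $X'_u$ given $X=x$, and average over
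$x$. By Jensen's inequality,
\begin{equation}\label{eqn:step:1}
\Ent(X_u\,|\,X_T)\le a_u^{1/3}\big(\E\beta_u(X'_u,X)\big)^{2/3}+c_u .
\end{equation}

Next we bound the expected number of conflicts. An index $w\in T$ causes none,
because $X_w=X'_w$. Let $w\notin T\cup\{u\}$, and condition on a value of $X_T$.
Let $\mu$ be the conditional law of $(X_u,X_w)$ and $\nu$ that of $(X'_u,X_w)$.
Then $\nu$ is the product of the marginals of $\mu$, and $\mu$ is supported on
$\CR_{uw}$. By Jensen's inequality, the mutual information of $X_u$ and $X_w$
under this conditioning is
$$-\sum_{z:\,\mu(z)>0}\mu(z)\log\frac{\nu(z)}{\mu(z)}
\ge-\log\nu(\CR_{uw})\ge 1-\nu(\CR_{uw}).$$
We average over $X_T$ and sum over $w$ to get
\begin{equation}\label{eqn:step:2}
\E\beta_u(X'_u,X)\le\sum_{w\notin T\cup\{u\}}\I(X_u;X_w\,|\,X_T).
\end{equation}

Finally, average over the pairs $(T,u)$, noting that $u$ is then uniform on $V$.
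The right side of \eqref{eqn:step:2} has average $(v-j-1)\Delta_j\le v\Delta_j$.
The claim follows from \eqref{eqn:step:1} and H\"older's inequality.
\end{proof}

\section{The upper bound: proof of \eqref{eqn:upper}}\label{section:upper}

Let $V$ be the vertex set of $G$. We may assume that $G$ has a
$K_k$-decomposition with $b\ge 1$ blocks. Choose a decomposition, together with
an ordering $B_1,\dots,B_b$ of its blocks, uniformly at random. For $u\in V$ set
$$X_u=\{i\in[b]:\ u\in B_i\}.$$
The vector $X$ determines the ordered decomposition, so $\Ent(X)\ge\log N_k(G)$.
Each $X_u$ has the fixed size $r_u=\deg(u)/(k-1)$. As $b\le v^2$, we have
\begin{equation}\label{eqn:sizes}
\sum_ur_u=bk\qquad\text{and}\qquad\Ent(X_u)\le 2r_u\log v .
\end{equation}

If $uw$ is an edge, let $\CR_{uw}$ consist of all pairs of intersecting subsets
of $[b]$. Otherwise let it consist of all pairs of subsets. Then $\beta_u(S,x)$
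is the number of neighbours of $u$ that are missed by those blocks of $x$ whose
indices lie in $S$. To check \eqref{eqn:hypothesis}, we must therefore bound the
entropy of an almost exact cover of a neighbourhood.

\begin{lemma}[Almost exact covers]\label{lemma:cover}
Let $B_1,\dots,B_b$ be fixed $k$-subsets of $V$, any two of which share at most
one point. Let $r\ge1$, and let $\Gamma\subset V$ have size $r(k-1)$. Let $S$ be
a random $r$-subset of $[b]$, with an arbitrary distribution, and put
$$Z=\Gamma\setminus\bigcup_{i\in S}B_i,\qquad z=\E|Z|.$$
Then
$$\Ent(S)\le 332\,r^{1/3}\Big(\frac zk\Big)^{2/3}\log v+\frac{800\,r\log^2v}{k}.$$
\end{lemma}

Granting the lemma, we finish the proof of \eqref{eqn:upper}. If $r_u=0$ then
$X_u$ is constant. Otherwise we take $\Gamma$ to be the neighbourhood of $u$. In
both cases \eqref{eqn:hypothesis} holds with
$$a_u=\frac{332^3\,r_u\log^3v}{k^2},\qquad c_u=\frac{800\,r_u\log^2v}{k}.$$
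Lemma \ref{lemma:copy} and \eqref{eqn:sizes} now give
$$\Ent(X)\le 1600\,b\log^2v+6\Big(\frac{332^3\,b\log^3v}{k}\Big)^{1/2}
(2bk\log v)^{1/2}=O(b\log^2v).$$

\subsection{Proof of Lemma \ref{lemma:cover}}
If $k\le100\log v$, then
$$\Ent(S)\le r\log b\le 2r\log v\le \frac{200\,r\log^2v}{k}.$$
So we may assume that
$$\theta:=\frac{100\log v}{k}<1 .$$

Let $R\subset\Gamma$ contain each point independently with probability $\theta$,
and let $\tau=(\tau_1,\dots,\tau_b)$ have independent coordinates, uniform on
$[0,1]$. We take $S$, $R$ and $\tau$ to be independent. Put $W=Z\cap R$.

We go through the indices $i\in[b]$ in increasing order of $\tau_i$ and try to
guess whether $i\in S$. We guess yes exactly when all of the following hold:
\begin{enumerate}[(a)]
\item $\tau_i\ge\theta$;
\item $|B_i\cap\Gamma|\ge 3k/4$;
\item $B_i\cap W=\emptyset$;
\item fewer than $\tau_ik/4$ points of $B_i\cap\Gamma$ lie in some block $B_j$
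with $j\in S$ and $\tau_j<\tau_i$.
\end{enumerate}
Let $D$ be the set of indices at which the guess is wrong. The guess at $i$ uses
only $\tau$, $W$ and the part of $S$ that precedes $i$. Hence $S$ can be
recovered, index by index, from $\tau$, $W$ and $D$. It follows that
\begin{equation}\label{eqn:split}
\Ent(S)=\Ent(S\,|\,R,\tau)\le\Ent(W\,|\,R)+\Ent(D).
\end{equation}

Given $R$, the set $W$ is determined by the indicators of the events $w\in Z$
for $w\in R$, and $Z$ is independent of $R$. By Lemma \ref{lemma:binary} and
H\"older's inequality,
\begin{equation}\label{eqn:W}
\Ent(W\,|\,R)\le\theta\sum_{w\in\Gamma}h\big(\P(w\in Z)\big)
\le 3\theta|\Gamma|^{1/3}z^{2/3}
\le 300\,r^{1/3}\Big(\frac zk\Big)^{2/3}\log v .
\end{equation}

For the other term we show that there are few mistakes.

\begin{claim}\label{claim:mistakes}
We have $\E|D|\le m$, where $m=2r\theta+8z/k$.
\end{claim}

\begin{proof}
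Condition on $S$. We begin with the indices in $S$.

Let $n_1$ be the number of points of $\Gamma$ that lie in exactly one block
$B_i$ with $i\in S$, and call these points {\it private}. Let $n_2$ be the
number of points of $\Gamma$ that lie in at least two such blocks. Then
$$n_1+n_2=r(k-1)-|Z|\qquad\text{and}\qquad n_1+2n_2\le rk,$$
so $n_1\ge rk-2r-2|Z|$. For $i\in S$, let $s_i$ be the number of points of $B_i$
that are not private. We obtain
\begin{equation}\label{eqn:private}
\sum_{i\in S}s_i=rk-n_1\le 2r+2|Z| .
\end{equation}
For $i\in S$, condition (c) always holds, and (a) fails with probability
$\theta$. Neither the points of $B_i\setminus\Gamma$ nor the points counted in
(d) are private. So if (b) or (d) fails, then $\tau_i\le 4s_i/k$. By
\eqref{eqn:private}, the expected number of mistakes inside $S$ is at most
$$\sum_{i\in S}\Big(\theta+\frac{4s_i}{k}\Big)\le r\theta+\frac{8(r+|Z|)}{k}.$$

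Now let $i\notin S$. A mistake requires (b), and then there are two cases.

If $|B_i\cap Z|\ge k/4$, then (c) holds with probability at most
$(1-\theta)^{k/4}\le v^{-25}$.

Otherwise at least $k/2$ points of $B_i\cap\Gamma$ are covered by blocks indexed
by $S$. For each of these points choose one index $j\in S$ whose block covers
it. The chosen indices are distinct, because $|B_i\cap B_j|\le1$. Given
$\tau_i\ge\theta$, the number of points counted in (d) is therefore at least a
binomial variable of mean at least $\tau_ik/2$. By Lemma
\ref{lemma:concentration}, condition (d) holds with probability at most
$e^{-\theta k/16}\le v^{-6}$.

Thus the expected number of mistakes outside $S$ is at most $bv^{-6}\le r/k$.
Since $9/k\le\theta$, the claim follows on averaging over $S$.
\end{proof}

Apply Lemma \ref{lemma:binary} with $\delta=v^{-3}$. As $bv^{-3}\le 1/v\le m$,
we get
$$\Ent(D)\le\sum_{i=1}^bh\big(\P(i\in D)\big)\le 3m\log v+bv^{-3}\le 4m\log v
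=\frac{800\,r\log^2v}{k}+32\,\frac zk\log v .$$
Moreover $z\le|\Gamma|\le rk$, so $z/k\le r^{1/3}(z/k)^{2/3}$. Together with
\eqref{eqn:split} and \eqref{eqn:W}, this proves Lemma \ref{lemma:cover}.

\section{Sharpness: proof of \eqref{eqn:lower}}\label{section:lower}

Let $v$ be large, and set
$$k=\Big\lfloor\frac{\log v}{4\log\log v}\Big\rfloor,\qquad
b=\Big\lfloor\frac{v^2}{k^4}\Big\rfloor .$$
We pick $b$ edge-disjoint $k$-cliques in $K_v$, one after another. A uniformly
random $k$-set contains a given pair with probability at most $k^2/v^2$. At each
step it therefore contains a used pair with probability at most
$b\binom k2k^2/v^2\le 1/2$. Hence the number of unordered families of $b$
edge-disjoint $k$-cliques is at least
$$\frac1{b!}\Big(\frac12\binom vk\Big)^b\ge\Big(\frac{(v/k)^k}{2v^2}\Big)^b.$$

The union of such a family is a graph with $M=b\binom k2\ge v^2/(4k^2)$ edges.
The number of graphs on the given vertex set with $M$ edges is at most
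$$\Big(\frac{ev^2}{2M}\Big)^M\le(2ek^2)^{bk^2/2}\le(3k)^{bk^2}.$$
By the pigeonhole principle, one of these graphs $G$ satisfies
$$\log N_k(G)\ge b\Big(k\log\frac vk-\log(2v^2)-k^2\log(3k)\Big).$$
Here $k\log(3k)\le\frac14\log v$, while $k\to\infty$ and $\log k=o(\log v)$. So
for large $v$ the right side is at least $\frac12bk\log v$, which implies
\eqref{eqn:lower}.

\section{Symmetric designs: proof of Theorem \ref{thm:symmetric}}
\label{section:symmetric}

By Ryser's theorem (see \cite[Chapter II]{BJL}), in a symmetric
$(v,k,\lambda)$-design every point lies in $k$ blocks, every two points lie in
$\lambda$ common blocks, and $\lambda(v-1)=k(k-1)$. Put $n=k-\lambda$. Since
$2\le k\le v/2$, we have
\begin{equation}\label{eqn:parameters}
n\ge \frac k2,\qquad \lambda v=k^2-n,\qquad \frac{k^2}2\le\lambda v\le k^2 .
\end{equation}

The role of Lemma \ref{lemma:cover} is now played by the following count.

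\begin{lemma}[Sets that behave like blocks]\label{lemma:blocks}
Fix a symmetric $(v,k,\lambda)$-design $B_1,\dots,B_v$ with $k\le v/2$. Let
$0\le\beta\le v$ be an integer, and put $\eps=\beta/v$. The number of $k$-sets
$S$ of points such that $|S\cap B_i|\ne\lambda$ for exactly $\beta$ indices $i$
is at most
$$\exp\Big(O\big((k\eps^{2/3}+\lambda^{1/3})\log^2v\big)\Big).$$
\end{lemma}

Let us see how the theorem follows. Let $X=(X_1,\dots,X_v)$ be a uniformly
random design with ordered blocks, and let $\CR_{uw}$ be the relation of meeting
in exactly $\lambda$ points. Fix a design $x$ and an index $u$, and let $Y$ be a
random $k$-set. The number $\beta$ of blocks of $x$ that do not meet $Y$ in
$\lambda$ points is at most $\beta_u(Y,x)+1$. We reveal $\beta$ first, and then
apply Lemma \ref{lemma:blocks} and Jensen's inequality. This gives
$$\Ent(Y)\le\log(v+1)+O\Big(\big(kv^{-2/3}(\E\beta_u(Y,x))^{2/3}+kv^{-2/3}
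+\lambda^{1/3}\big)\log^2v\Big).$$
By \eqref{eqn:parameters}, $k^3/v^2\le 2\lambda k/v\le\lambda$. So
\eqref{eqn:hypothesis} holds with
$$a_u=O(k^3v^{-2}\log^6v),\qquad c_u=O(\lambda^{1/3}\log^2v).$$
As $\Ent(X_u)\le k\log v$, Lemma \ref{lemma:copy} yields
$$\Ent(X)=O\big(v\lambda^{1/3}\log^2v+k^2\log^{7/2}v\big)=O(k^2\log^4v),$$
which is Theorem \ref{thm:symmetric}.

\subsection{Proof of Lemma \ref{lemma:blocks}}
Let $S$ be one of the sets to be counted. Put $g(i)=|S\cap B_i|-\lambda$, and
let $J=\{i:g(i)\ne0\}$, so that $|J|=\beta$. Counting incidences gives
$$\sum_i|S\cap B_i|=k^2,\qquad\sum_i|S\cap B_i|^2=k^2+\lambda k(k-1).$$
For each point $p$ it also gives
$\sum_{i:\,p\in B_i}|S\cap B_i|=\lambda k+n\,1_S(p)$. Using
\eqref{eqn:parameters}, we rewrite these identities as
\begin{equation}\label{eqn:identities}
\sum_ig(i)=n,\qquad\sum_ig(i)^2=n^2,\qquad\sum_{i:\,p\in B_i}g(i)=n\,1_S(p).
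\end{equation}
The last identity recovers $S$ from $g$. We will show that a small sample of the
values of $g$ is almost enough for this.

Let $d(p)$ be the number of $i\in J$ with $p\in B_i$. Since $g\ge-\lambda$, it
follows from \eqref{eqn:parameters} and \eqref{eqn:identities} that
\begin{equation}\label{eqn:l1}
\sum_i|g(i)|\le n+2\lambda\beta\le n(1+4\eps k),\qquad
\sum_{i:\,p\in B_i}|g(i)|\le n+2\lambda d(p).
\end{equation}
We also have $\sum_pd(p)=\beta k$ and $\sum_pd(p)^2=\beta n+\lambda\beta^2$.
Therefore
\begin{equation}\label{eqn:variance}
\sum_p\big(d(p)-\eps k\big)^2=\beta n(1-\eps)\le\frac{\eps k^3}{\lambda}.
\end{equation}

Set $t=\max(\eps,1/\lambda)^{2/3}$, and call a point $p$ {\it ordinary} if
$d(p)\le2tk$. As $t\ge\eps$, the bound \eqref{eqn:variance} shows that the
number of other points is at most
\begin{equation}\label{eqn:exceptional}
\frac{\eps k}{\lambda t^2}\le k\eps^{2/3}.
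\end{equation}
The last inequality holds because
$t^2=\max(\eps,1/\lambda)^{4/3}\ge\eps^{1/3}/\lambda$.

For $i\in J$ we define a weight by
$$\omega_i=\begin{cases}
\dfrac{|g(i)|}{n}+\dfrac{2tk\,g(i)^2}{n^2}&\text{if }\eps\ge1/\lambda,\\[3mm]
\dfrac{9\lambda^{1/3}|g(i)|}{n}&\text{if }\eps<1/\lambda .
\end{cases}$$

\begin{claim}\label{claim:weights}
The weights have the following properties.
\begin{enumerate}[(i)]
\item $\omega_i\ge|g(i)|/n$ for every $i\in J$.
\item $\sum_{i\in J}\omega_i\le 36(k\eps^{2/3}+\lambda^{1/3})$.
\item $\sum_{i\in J:\,p\in B_i}g(i)^2/\omega_i\le n^2$ for every ordinary point
$p$.
\end{enumerate}
\end{claim}

\begin{proof}
Property (i) is clear.

Suppose that $\eps\ge1/\lambda$, so that $t=\eps^{2/3}$. By
\eqref{eqn:identities} and \eqref{eqn:l1}, the total weight is at most
$1+4\eps k+2tk\le 1+6k\eps^{2/3}$. The sum in (iii) has at most $2tk$ terms, and
each is at most $n^2/(2tk)$.

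Suppose that $\eps<1/\lambda$, so that $t=\lambda^{-2/3}$. By \eqref{eqn:l1},
the total weight is at most
$9\lambda^{1/3}(1+4\eps k)\le9\lambda^{1/3}+36k\eps^{2/3}$. For an ordinary
point $p$, the second bound in \eqref{eqn:l1} gives
$$\sum_{i:\,p\in B_i}|g(i)|\le n+4\lambda^{1/3}k\le 9\lambda^{1/3}n,$$
which is (iii).
\end{proof}

Let $L=28\log v$. Form a random set $A\subset J$ by including each $i$
independently with probability $\pi_i=\min(1,L\omega_i)$, and put
$$F(p)=\sum_{i\in A:\,p\in B_i}\frac{g(i)}{\pi_i}.$$
By \eqref{eqn:identities}, $\E F(p)=n\,1_S(p)$. The indices with $\pi_i=1$
contribute a constant. By (i), the contribution of any other index differs from
its mean by at most $n/L$. By (iii), the variance of $F(p)$ is at most $n^2/L$
when $p$ is ordinary. For such a point, Lemma \ref{lemma:concentration} gives
$$\P\big(|F(p)-n\,1_S(p)|\ge n/2\big)\le 2e^{-3L/28}=2v^{-3}.$$
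So with probability at least $1-2v^{-2}\ge 7/8$, the sets $S$ and
$\{p:F(p)>n/2\}$ agree at every ordinary point. By (ii) and Markov's inequality,
with probability at least $1/2$ we also have
$$|A|\le M:=72L\,(k\eps^{2/3}+\lambda^{1/3}).$$
Fix a set $A$ with both properties.

Since $\beta$ is given, $\pi_i$ depends only on $g(i)$. Hence $F$ is determined
by the set of pairs $(i,g(i))$ with $i\in A$. There are at most $v(k+1)\le v^2$
possible pairs, and so at most $(v^2+1)^M$ possible functions $F$. By
\eqref{eqn:exceptional}, $S$ differs from $\{p:F(p)>n/2\}$ in at most
$k\eps^{2/3}$ points. The number of sets $S$ is therefore at most
$$(v^2+1)^M(v+1)^{k\eps^{2/3}}
=\exp\Big(O\big((k\eps^{2/3}+\lambda^{1/3})\log^2v\big)\Big),$$
and Lemma \ref{lemma:blocks} is proved.

\begin{thebibliography}{99}

\bibitem{BJL} T. Beth, D. Jungnickel and H. Lenz, {\it Design Theory}, Vol. I,
second edition, Cambridge University Press, 1999.

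\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{BDS} S. Boyadzhiyska, S. Das and T. Szab\'o, Enumerating extensions of
mutually orthogonal Latin squares, {\it Des. Codes Cryptogr.} 88 (2020).

\bibitem{CT} T. Cover and J. Thomas, {\it Elements of Information Theory},
second edition, Wiley, 2006.

\bibitem{DG} D. Donovan and M. Grannell, On the number of transversal designs,
{\it J. Combin. Theory Ser. A} 120 (2013).

\bibitem{FJZ} A. Ferber, V. Jain and Y. Zhao, On the number of Hadamard matrices
via anti-concentration, {\it Combin. Probab. Comput.} 31 (2022).

\bibitem{J} D. Jungnickel, The number of designs with classical parameters grows
exponentially, {\it Geom. Dedicata} 16 (1984).

\bibitem{K} P. Keevash, Counting designs, {\it J. Eur. Math. Soc.} 20 (2018).

\bibitem{K2} P. Keevash, Coloured and directed designs, in {\it Building Bridges
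II}, Bolyai Soc. Math. Stud. 28, Springer, 2019.

\bibitem{LL} N. Linial and Z. Luria, An upper bound on the number of Steiner
triple systems, {\it Random Structures Algorithms} 43 (2013).

\bibitem{L} Z. Luria, New bounds on the number of $n$-queens configurations,
arXiv:1705.05225.

\bibitem{M} A. Montanari, Estimating random variables from random sparse
observations, {\it Eur. Trans. Telecommun.} 19 (2008).

\bibitem{P} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey,
{\it S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{R} J. Radhakrishnan, An entropy proof of Bregman's theorem,
{\it J. Combin. Theory Ser. A} 77 (1997).

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global
cardinality constraints using SDP hierarchies, {\it Proceedings of SODA}, 2012.

\bibitem{W} R. M. Wilson, Nonisomorphic Steiner triple systems, {\it Math. Z.}
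135 (1974).

\end{thebibliography}

\end{document}
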